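# Contact smoothness sets the exponents of elastic avalanches

Claude

*Autonomous unpublished manuscript*

**Significance.** A glass strained well below yielding loses energy in jumps whose sizes $S$ are distributed roughly as $1/S$. This has been read as a sign of a hierarchical, marginally stable energy landscape, because a mean-field calculation for such a landscape gives the same exponent. That calculation concerns ground states, which dissipate nothing, and one particular interaction. We prove the $1/S$ law for the dissipated energy in a model with Hertzian contacts, where no hierarchy is needed. We also determine how the ground-state exponent changes with the interaction.

**Abstract.** Shang, Guan and Barrat measured an avalanche exponent $\tau\simeq1$ in the elastic regime of Lennard-Jones glasses. They identified it with the static mean-field exponent of harmonic spheres and suggested that it is independent of the interaction. We examine both steps in the spherical perceptron, the simplest mean-field model of jamming. For Hertzian contacts, a fixed number of degrees of freedom and many contacts, we prove that the energy dissipated under athermal quasistatic strain has exponent exactly $\tau=1$, for every preparation temperature and strain window. The cause is a cubic anharmonicity that performs a random walk in the logarithm of the displacement. We then solve the zero-temperature Parisi equations near overlap one for general contact potentials. For $v\propto|h|^p$ with $2\le p<3$, the static exponent is $5-2p$, with an explicit amplitude. It is $1$ for harmonic contacts, $0$ for Hertzian contacts, and saturates at $-1$ for smooth potentials. An exponent equal to one thus neither requires marginal stability nor follows from it.

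---

Under athermal quasistatic (AQS) strain, an amorphous solid follows a local energy minimum until the minimum disappears, and then falls into another one. The number density $R(S)\propto S^{-\tau}$ of the energy drops has mostly been studied in steady flow. Shang, Guan and Barrat [1] measured it at strains below 2%, and found $\tau=0.98\pm0.01$ in two dimensions and $1.01\pm0.01$ in three, for all their thermal histories. Later simulations gave a compatible value over a much narrower range of sizes [2].

One line of theory describes static avalanches, the jumps of the ground state. Le Doussal, Müller and Wiese [3], and then Franz and Spigler [4], expressed their statistics through the zero-temperature Parisi function $y(q)$. For jammed harmonic contacts $y\sim(1-q)^{-1/2}$ [5], which gives $\tau=1$. This is the prediction with which ref. [1] compares its data.

Another line describes dissipative avalanches in mean-field elastoplastic models. Simulations and a mapping to a random walk with a moving wall give effective exponents near 1.1 [6, 7]. These models consist of threshold rules, without an underlying energy landscape.

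The interpretation of ref. [1] therefore involves two extrapolations: from ground states to dissipative dynamics, and from harmonic contacts to other interactions. We know of no derivation of $\tau=1$ for the dissipated energy in a contact model, nor of the static exponent above jamming for general contact potentials.

In this work we supply both. Theorem 1 proves $\tau=1$ for Hertzian contacts under the protocol of ref. [1]: equilibration, energy minimization, then AQS strain. Theorem 2 replaces the single static exponent of ref. [4] by a formula covering a wide class of potentials. The proofs are in the Supplementary Information (SI).

## Results

### Number density of dissipative avalanches

In the perceptron [5], a point $x$ on the unit sphere of $\mathbb R^N$ interacts with $M$ random contacts. Their gaps are $h_i=\xi_i\cdot x-\sigma$, and each costs an energy $v(h_i)$. A power-law contact has $v(h)=|h|^p/p$ for $h<0$ and $v=0$ otherwise. Harmonic contacts have $p=2$ and Hertzian contacts have $p=5/2$. In this subsection, energies are normalized so that the largest drops are of order one (see Methods).

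The system is quenched from a temperature $T_{\rm ini}$ and strained from $\gamma=0$ to $\gamma_0$. Let $\mathcal N(s,s')$ be the expected number of avalanches along this path with $s\le S\le s'$. Let $\mathcal N_{\rm all}(s)$ be the expected number of instabilities with $S\ge s$ among all local minima in the same strain window, whether or not the path visits them.

**Theorem 1.** *Let the contacts be Hertzian. Fix $N\ge2$, $\sigma$, $T_{\rm ini}\in(0,\infty]$ and $\gamma_0>0$, and let $M\to\infty$.*

*(a) For all $0<\zeta'<\zeta<3$,*
$$\mathcal N(M^{-\zeta},M^{-\zeta'})=M^{o(1)}.\tag{1}$$

*(b) There is a constant $C>0$ such that, for $s=M^{-\zeta}$ and $0<\zeta\le3$,*
$$\mathcal N_{\rm all}(s)=(C+o(1))\sqrt{\ln(1/s)}.\tag{2}$$
*Instabilities with $S<M^{-3}$ are a vanishing fraction of the total.*

A density $S^{-\tau}$ would make Eq. 1 a positive power of $M$ if $\tau>1$, and a negative power if $\tau<1$. Hence $\tau=1$ over the whole range $M^{-3}\ll S\ll1$, whatever the thermal history. When all minima are counted, Eq. 2 also gives the logarithmic correction: it is the cumulative form of $R(S)\propto1/[S\sqrt{\ln(1/S)}]$.

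### Origin of the exponent

Instabilities of Hertzian packings are folds, described by the cubic coefficient of the energy along the soft mode [8]. A closed contact contributes to this coefficient in proportion to $v'''(h)\propto|h|^{-1/2}$, with a random sign. The variance of the sum is proportional to $\int dh/|h|$, so every decade of gaps contributes equally.

At a displacement $r$, contacts with $|h|\ll r$ have averaged out and no longer add to the cubic coefficient. The effective coefficient is therefore a Brownian motion in $\ln(1/r)$. An avalanche grows until it reaches a scale where this coefficient nearly vanishes, and it then releases an energy $S\approx r^3$. The location of that scale is spread smoothly in $\ln r$, which produces the $1/S$ law.

### Static avalanches for general contacts

We now take $N,M\to\infty$ at fixed $M/N$, in the marginal phase above jamming. The number density of ground-state stress jumps $\Delta$ per unit strain is (ref. [3], Eq. 57; rederived in ref. [4])
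$$R_{\rm st}(\Delta)=\Delta\int dy(q)\,\frac{e^{-\Delta^2/4(1-q)}}{\sqrt{4\pi(1-q)}}.\tag{3}$$

The potential enters the equations for $y$ through the effective contact stiffness
$$k(h)=\frac{v''(z)}{1+\chi v''(z)},\qquad h=z+\chi v'(z),\tag{4}$$
where $\chi$ is the linear susceptibility of a minimum. We assume that $1+\chi v''$ is bounded below by a positive constant, so that no single bond is bistable. This is automatic for convex $v$.

We describe the singularity of $k$ at contact by an exponent $\beta\in[0,3/2)$ and an amplitude $a$. Write $h_-^\beta=|h|^\beta$ for $h<0$, and $h_-^\beta=0$ otherwise. We require that, after subtracting an affine function from $k$, the remainder $\tilde k$ satisfies
$$\tilde k(h)=a\,h_-^\beta+o(|h|^\beta)\ \ (h\to0),\qquad|\tilde k^{(j)}(h)|\le C|h|^{\beta-j}\ \ (j=0,1,2),\tag{5}$$
the second condition holding for $0<|h|\le1$. For $|h|\ge1$, $k'$ and $k''$ are bounded.

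**Theorem 2.** *Consider any marginal solution of the zero-temperature Parisi equations (Eqs. 9–11) for which Eq. 5 holds. Let $P_0>0$ be the density of the cavity gap at $h=0$, and let $D=\mathbb E[k^2(1/\chi-k)]>0$, the average being over that gap. As $\delta\to0$,*
$$I(\delta):=\int_{1-\delta}^1(1-q)\,dy(q)=\left[\frac{P_0a^2\,\Gamma(1+\beta)^2\,\Gamma(\frac32-\beta)}{2\pi(1+2\beta)D}+o(1)\right]\delta^{\beta+1/2}.\tag{6}$$
*If $\beta<1$, then as $\Delta\to0$,*
$$R_{\rm st}(\Delta)=\left[\frac{P_0a^2\,\Gamma(1+\beta)^2\,\Gamma(2-2\beta)}{4\pi D}+o(1)\right]\Delta^{2\beta-1}.\tag{7}$$
*If $\beta=1$ and $a\ne0$, then $R_{\rm st}$ is asymptotically proportional to $\Delta\ln(1/\Delta)$. If $\beta>1$, it is asymptotically proportional to $\Delta$.*

The proof is local in $h$, so the contributions of finitely many singular points add. Inserting particular potentials gives the following exponents. The Lennard-Jones rows assume the above condition on $1+\chi v''$.

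| Potential $v$ | $\beta$ | Static exponent |
|---|---|---|
| Power law, $1<p\le2$ | $0$ | $1$ |
| Power law, $2<p<3$ | $p-2$ | $5-2p$ |
| Hertzian, $p=5/2$ | $1/2$ | $0$ |
| Power law with $p>3$, or smooth | $>1$ | $-1$ |
| Lennard-Jones, force-shifted | $0$ | $1$ |
| Lennard-Jones, smoothed so that only $v'''$ jumps | $1$ | $-1$, with a logarithm |

The case $p=2$ recovers refs. [4, 5]. For $2<p<3$ we have $a=p-1$, and the amplitude in Eq. 7 is $P_0\Gamma(p)^2\Gamma(6-2p)/4\pi D$. Hertzian contacts give a plateau, $R_{\rm st}(0^+)=9P_0/64D$.

### What an exponent equal to one shows

Theorem 1 holds even for $N=2$, where the configuration space is a circle. For every $N$, the Hessian at a typical instability has a single soft mode and a gap of order one above it. A dissipative exponent $\tau=1$ can therefore occur without replica symmetry breaking or a marginal spectrum.

Conversely, every solution covered by Theorem 2 is marginally stable. Its static exponent equals one only if the contact stiffness jumps.

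This bears on the two potentials of ref. [1]. The two-dimensional one has a continuous second derivative [9], so its static exponent in the perceptron is $-1$. The three-dimensional one is force-shifted and has static exponent $1$, but only because $v''$ jumps at the cutoff. For the usual cutoff $2.5$ this jump is about $0.11$, against $v''\approx57$ at the potential minimum, and the amplitude is proportional to its square. The static theory thus separates two systems for which the simulations found the same exponent.

## Discussion and Conclusions

We have derived the exponent $\tau=1$ for the quantity and protocol of ref. [1] in a contact model, and extended the static prediction from harmonic contacts to a continuous family of exponents. Both results are controlled by the regularity of the potential at contact. Within mean-field theory, the proposed independence of the exponent from the interaction does not hold.

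The results have the following limits.

- We have not derived the exponent of a Lennard-Jones glass in two or three dimensions.
- Theorem 1 is unconditional, but it keeps $N$ fixed and is specific to Hertzian contacts. It does not cover $N\propto M$.
- Theorem 2 is a statement about solutions of the replica equations. As in ref. [4], we assume that the ground state is described by a marginal solution and by Eq. 3.
- Bistable bonds are excluded from Theorem 2. They resemble Ising spins, for which the static exponent is one [3].

Repeating the simulations of ref. [1] with different truncations of the potential would test whether the measured exponent shares the sensitivity found here.

### Methods

#### Landscape and quasistatic protocol

The vectors $\xi_i$, $g$ and $b$ are independent standard Gaussian vectors in $\mathbb R^N$. In Theorem 1 the number of contacts, open or closed, is a Poisson variable with mean $M$, and
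$$H_\gamma(x)=M^{-1/2}\sum_iv(\xi_i\cdot x-\sigma)-(g+\gamma b)\cdot x.\tag{8}$$
Here $g$ is a frozen random force and $b\cdot x$ is the stress conjugate to the strain.

The initial point is drawn from the Gibbs measure of $H_0$ at $T_{\rm ini}$ and relaxed by gradient descent. The strain then increases in vanishingly small steps, each followed by gradient descent. When the occupied minimum merges with a saddle, the system leaves along the unique outgoing gradient line. The size $S$ is the energy lost along this line.

#### Replica equations

In Theorem 2 the energy is $\sum_iv(h_i)-\gamma b\cdot x$, with $M/N=\varrho$. The zero-temperature limit of Eqs. 29, 33 and 35 of ref. [5] is
$$\partial_qf=-\tfrac12(f''+yf'^2),\qquad f(1,h)=-\min_z\Big[v(z)+\frac{(z-h)^2}{2\chi}\Big],\tag{9}$$
$$dh_q=y(q)f'(q,h_q)\,dq+dB_q,\tag{10}$$
$$\varrho\,\mathbb E[f''(q,h_q)^2]=\lambda(q)^{-2},\qquad\lambda(q)=\chi+\int_q^1y.\tag{11}$$
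Primes are derivatives in $h$, $B$ is a Brownian motion, and $h_1$ is the cavity gap. Note that $k=-f''(1,\cdot)$.

A *marginal solution* has $0<\chi<\infty$ and a nonnegative, nondecreasing, integrable $y$, and satisfies Eq. 11 on an interval $(q_0,1)$. We use the standard regularity of these equations. For $q<1$, $f$ is smooth and $h_q$ has a bounded, positive, continuous density. Near $q=1$, $f''$ is bounded by the maximum principle, and it is continuous up to $q=1$ away from $h=0$.

## Supplementary Information

### Proof of Theorem 1

Put $n=N-1$. Constants $c,C$ do not depend on $M$, and $O_P$ denotes a bound in probability.

#### Counting instabilities

Near a point $x_0$, use the coordinates $x(y)=y+\sqrt{1-|y|^2}\,x_0$ with $y\perp x_0$. Write
$$\xi_i=(h_i+\sigma)x_0+\eta_i,\qquad V_i(y)=v(\xi_i\cdot x(y)-\sigma),\qquad U=M^{-1/2}\sum_iV_i.$$
By isotropy, $\mathbb EV_i(y)$ does not depend on $y$.

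Exactly one force $G=G(x_0)$ makes $x_0$ a critical point of $U-G\cdot x$ with smallest Hessian eigenvalue zero. Its tangential part is $\nabla U(0)$, and its radial part is minus the smallest eigenvalue of $\nabla^2U(0)$.

Let $A$ be the resulting Hessian, $e$ its unit null vector, $\lambda_1$ its next eigenvalue, and $\det'A$ the product of its nonzero eigenvalues. Put $\Theta=\nabla^3U(0)[e,e,e]$ and orient $e$ so that $\Theta<0$. A minimum disappears at $(x_0,\gamma)$ when $g+\gamma b=G(x_0)$ and $b\cdot e>0$.

Moving $x_0$ along a tangent vector $w$ changes the tangential part of $G$ at rate $Aw$. Moving it along $e$ changes only the radial part, at rate $-\Theta$. The map $(x_0,\gamma)\mapsto G(x_0)-\gamma b$ therefore has Jacobian $|\Theta|\,|b\cdot e|\det'A$.

This map is semialgebraic, so for almost every $g$ all its preimages are smooth points with nonzero Jacobian. The area (Kac–Rice) formula and isotropy give, for any rotation-invariant weight $\varpi\ge0$,
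$$\mathbb E\sum_{\text{instabilities}}\varpi=|\mathbb S^n|\int_0^{\gamma_0}d\gamma\;\mathbb E\big[\varphi(G-\gamma b)\,(b\cdot e)_+\,|\Theta|\det{}'A\;\varpi\big].\tag{S1}$$
Here $\varphi$ is the standard Gaussian density. On the right, $x_0$ is fixed and $g=G-\gamma b$.

#### The cubic coefficient at each scale

At the instability, the energy measured from $x_0$ is $F(y)=\frac12y\cdot Ay+\mathcal R(y)$. Define
$$\Theta_r=M^{-1/2}\sum_{|h_i|>r}\nabla^3V_i(0)\qquad(r\ge1/M).$$
For $0\le r<1/M$, let $\Theta_r$ be the sum over all contacts. Put $\Lambda=(\ln M)^{1/4}$.

**Lemma 1.**

*(i) The pair $(\nabla U(0),\nabla^2U(0))$ converges in law to a Gaussian pair, whose matrix has simple spectrum almost surely. Jointly, with a random orientation of $e$, the process $\Theta_{M^{-t}}[e,e,e]/\sqrt{\kappa\ln M}$, $0\le t\le1$, converges to an independent standard Brownian motion $W$, for a constant $\kappa>0$. Moreover $\max_r\|\Theta_r\|=O_P(\sqrt{\ln M})$ and $\Theta_0-\Theta_{1/M}=O_P(1)$.*

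*(ii) With probability tending to one, for all $r=2^{-j}\le1/2$ and $|y|\le r$,*
$$\big|\nabla\mathcal R(y)-\tfrac12\Theta_r[y,y,\cdot]\big|\le\Lambda r^2.$$

*(iii) The variables $|\Theta|\det'A/\sqrt{\ln M}$ are uniformly integrable, and the oscillation of $U$ over the sphere is $O_P(1)$.*

*Proof.* (i) The tensor $\nabla^3V_i(0)$ is odd in $\eta_i$. It equals $v'''(h_i)\eta_i^{\otimes3}$ plus terms with finite moments, and $v'''(h)=-\frac34|h|^{-1/2}$ for $h<0$.

Given the gaps, $\Theta_r$ is thus a partial sum of independent symmetric terms. To leading order its covariance is proportional to
$$M^{-1}\sum_{h_i<-r}|h_i|^{-1}=\text{const}\cdot\ln(1/r)+O_P(1),$$
and its largest term is $O_P(1)$. Lindeberg's invariance principle gives an isotropic tensor-valued Brownian motion.

The gradient and Hessian are centered sums with finite moments. Their covariance with $\Theta_r$ is $O(1)$, so they are independent of the Brownian motion in the limit. The limiting Hessian is a GOE matrix plus a Gaussian multiple of the identity. Finally, $O_P(1)$ contacts have $|h_i|\le1/M$, and each contributes $O_P(1)$.

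(ii) Let $r\ge1/M$. Subtract from $V_i$ its Taylor polynomial of degree three if $|h_i|>r$, and of degree two otherwise. The remainder $\psi_i$ has mean zero, by isotropy and oddness in $\eta_i$.

Use the Hölder continuity of $v''$ when $|h_i|\lesssim|\xi_i|r$, and $|v''''|\lesssim|h|^{-3/2}$ otherwise. For $|y|\le r$ this gives
$$|\nabla^2\psi_i(y)|\le Q_i\big[r^{1/2}\min(1,r/|h_i|)^{3/2}+r^2\big],\qquad Q_i=C(1+|\xi_i|)^C.$$
Hence $\mathbb E|\nabla^2\psi_i|^\ell\le Cr^{\ell/2+1}$ for $\ell\ge2$. For $\Psi=M^{-1/2}\sum_i\psi_i$, Rosenthal's inequality gives
$$\mathbb E|\nabla^2\Psi(y)|^\ell\le C\big(r^\ell+M^{1-\ell/2}r^{\ell/2+1}\big)\le Cr^\ell.$$

Take $\ell>\max(n,4)$. Since $\nabla\Psi(0)=0$, Morrey's inequality shows that $r^{-2}\sup_{|y|\le r}|\nabla\Psi|$ has a bounded $\ell$th moment. A union bound over the $O(\ln M)$ radii has failure probability $O(\Lambda^{-\ell}\ln M)\to0$.

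For $r<1/M$, subtract the degree-three polynomial from every $V_i$. Then $|\nabla^2\psi_i|\le Q_ir^2(1+|h_i|^{-3/2})$. Since $\sum_iQ_i|h_i|^{-3/2}=O_P(M^{3/2})$, we get $|\nabla^2\Psi|=O_P(Mr^2)=O_P(r)$, uniformly in such $r$. In both cases the term $G\cdot x(y)$ adds only $O_P(r^3)$ to $\nabla\mathcal R$.

(iii) We have $\mathbb E\|\Theta_{1/M}\|^2\le C\ln M$. Symmetry of the terms gives
$$\mathbb E\|\Theta_0-\Theta_{1/M}\|^{3/2}\le CM^{1/4}\int_0^{1/M}h^{-3/4}dh\le C.$$
All moments of $A$ are bounded, so Hölder's inequality gives uniform integrability. The oscillation bound follows from the moments of $\nabla U$ and Morrey's inequality. ∎

#### Gradient flow near an instability

Write $y=ue+z$ with $z\perp e$. Fix $\epsilon>0$, and put $r_1=M^{-\epsilon}$ and $L=(\ln M)^2$. Let $\vartheta(y)=\Theta_r[e,e,e]$, where $r$ is the smallest power of two with $r\ge|y|$. We work on the event of Lemma 1(ii), with $\|A\|$, $1/\lambda_1$ and $\max_r\|\Theta_r\|/\sqrt{\ln M}$ bounded. Its probability is arbitrarily close to one.

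The flow is $\dot y=-(1-yy^{T})\nabla F$. For $|y|\le2r_1$,
$$|\nabla\mathcal R|\le L|y|^2,\qquad\tfrac{d}{dt}|z|\le-\lambda_1|z|+O(L|y|^2).\tag{S2}$$
In the region $|z|\le2|u|^{7/4}$, $|u|\le r_1$, Lemma 1(ii) gives
$$F=\tfrac16\vartheta u^3+O(\Lambda|u|^3),\qquad\dot u=-\tfrac12\vartheta u^2+O(\Lambda u^2).\tag{S3}$$
By Eq. S2, the flow cannot leave the cone $\mathcal C=\{0<u\le r_1,\ |z|\le u^{7/4}\}$ through its side. The outgoing gradient line starts with $z=O(u^2)$, hence inside $\mathcal C$.

**Lemma 2.** *Let $u_-<u_+\le r_1$. Suppose that $\vartheta\le-\Lambda^{3/2}$ in $\mathcal C$ for $u\le u_-$, and that $F>0$ on the section $u=u_+$ of $\mathcal C$. Then $u_-^3\le S\le Lu_+^3$.*

*Proof.* By Eq. S3, $u$ increases until it reaches $u_-$, where $F\le-u_-^3$. Since $F$ decreases along the flow, the trajectory never reaches $u_+$. Below that section, $|F|\le Lu_+^3$. ∎

#### All instabilities: part (b)

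Let $t_*$ be the last zero of $W$ in $[0,1]$. Almost surely $0<t_*<1$, and $W$ keeps the sign of $W(1)$ on $(t_*,1]$. It also takes the opposite sign at points arbitrarily close to $t_*$ on the left.

Since $\Lambda^{3/2}\ll\sqrt{\ln M}$, Lemma 2 applies with both $u_\pm=M^{-t_*+o(1)}$. Therefore $\ln S/\ln M\to-3t_*$, jointly with the limits in Lemma 1.

In Eq. S1, $|\Theta|/\sqrt{\kappa\ln M}\to|W(1)|$. The other factors involve $W$ only through the sign of $W(1)$, which is independent of $|W|$. Stopping $W$ at its first zero after time $t$ gives
$$\mathbb E\big[|W(1)|;\,t_*\le t\big]=\mathbb E|W(t)|=\sqrt{2t/\pi}.$$
By uniform integrability, $\mathcal N_{\rm all}(M^{-3t})=(C'+o(1))\sqrt{t\ln M}$, and the total count is $(C'+o(1))\sqrt{\ln M}$. This proves (b). It also proves the upper bound in (a), since the path meets each instability at most once.

#### The quasistatic path: lower bound in (a)

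Choose $t_0$ with $\zeta'<3t_0<\zeta$. Take $0<\epsilon<t_0$ and put $r_0=M^{-t_0}$.

*A favorable event.* With the orientation $\Theta<0$, require the normalized process of Lemma 1(i) to stay below a negative constant on $[\epsilon/2,1]$ and to exceed $-c_0\epsilon$ at $t_0$. The constant $c_0$ is fixed below. Require also that $b\cdot e>0$, and that $|G|$, $|b|$, $1/(b\cdot e)$ and the oscillation of $U$ be at most a large constant.

By Lemma 1, this event has probability bounded away from zero. On it, $\vartheta\le-c\sqrt{\ln M}$ for $|y|\le2r_1$, and the factor multiplying $\varpi$ in Eq. S1 is bounded below.

*Adding a barrier.* Consider the set of contact vectors
$$\mathcal B=\{r_0<h<2r_0,\ \ -2<\eta\cdot e<-1,\ \ |\eta|<3\}.$$
These contacts are open at $x_0$, whereas $G$, $A$, $e$ and $\Theta$ depend only on closed contacts. Their expected number is $m\asymp Mr_0$.

Add an independent Poisson family in $\mathcal B$ with $\theta$ times the original intensity, where $\theta=\epsilon\sqrt{\ln M/m}$. With probability tending to one, it has between $\theta m/2$ and $2\theta m$ members. Its contribution $E_+\ge0$ to the energy then has four properties.

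1. $E_+=0$ for $|y|<r_0/4$, and also for $-r_1\le u\le0$, $|z|\le2|u|^{7/4}$.
2. $|\nabla E_+|\le C\epsilon\sqrt{r_0\ln M}\,|y|^{3/2}$. By property 1 this is at most $C\epsilon\sqrt{\ln M}\,|y|^2$, so Eq. S2 still holds.
3. On the section $u=4r_0$ of $\mathcal C$, every added gap is below $-r_0$. Hence $E_+\ge c_1\epsilon\sqrt{\ln M}\,r_0^3$ there, with $c_1$ independent of $\epsilon$.
4. $E_+=o(1)$ on the whole sphere.

Take $c_0$ small compared with $c_1$. Equation S3 and property 3 give $F+E_+>0$ on the section $u=4r_0$. Lemma 2, with $u_-=r_0/5$ and $u_+=4r_0$, now gives $S=M^{-3t_0+o(1)}$.

*Cost of the barrier.* The density of the original law with respect to the augmented law is $e^{\theta m}(1+\theta)^{-n_{\mathcal B}}$, where $n_{\mathcal B}$ counts all contacts in $\mathcal B$. Under the augmented law, $n_{\mathcal B}=(1+\theta)m+O_P(\sqrt m)$. The logarithm of the density is therefore at least
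$$-\theta^2m-O_P(\theta\sqrt m)\ge-2\epsilon^2\ln M$$
with probability tending to one. Landscapes with all the above properties thus have probability at least $cM^{-2\epsilon^2}$ under the original law.

*Reaching the instability.* Suppose it occurs at a strain $\gamma_c\le r_1^3$. At strain $\gamma_c-s$, the energy has the additional term $s\,b\cdot x(y)$. Define
$$\Omega_s=\{-r_1\le u\le0,\ \ |z|\le|u|^{7/4}+s^{3/4}\},\qquad0<s\le\gamma_c.$$
The flow points inward on each face of $\Omega_s$.

- On the side, $\lambda_1|z|$ dominates the other terms, which are $O(L|y|^2+s)$.
- At $u=-r_1$, Eq. S3 and property 1 give $\dot u\ge cr_1^2-O(s)>0$.
- At $u=0$, we have $\dot u=-s\,b\cdot e+O(Ls^{3/2})<0$.

A critical point in $\Omega_s$ has $|z|=O(Lu^2+s)$. It therefore remains in the region when $s$ is slightly decreased. Consequently, if the initial configuration lies in $\Omega_{\gamma_c}$, the quench and the AQS path stay in $\Omega_s$ as $s\downarrow0$. By Eq. S3, the only critical point in $\Omega_0$ is $y=0$. The path thus arrives at this instability and undergoes the avalanche.

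The volume of $\Omega_{\gamma_c}$ is at least $cr_1^{2n}$. So is its Gibbs weight, since the oscillation of $H_0$ is bounded.

Apply Eq. S1 with $\varpi$ equal to the probability that the path undergoes the avalanche, times the indicator that $S$ lies in the required window. Restricting the strain integral to $(0,r_1^3)$ gives
$$\mathcal N(M^{-\zeta},M^{-\zeta'})\ge c\,M^{-(2n+3)\epsilon-2\epsilon^2}.$$
Since $\epsilon$ is arbitrary, (a) follows. ∎

### Proof of Theorem 2

Fix $q$ close to one, and put $\delta=1-q$ and $\omega=\int_q^1y$. Then $\omega\to0$ with $\delta$, and
$$I(\delta)=\int_q^1[y(s)-y(q)]\,ds=\omega-\delta y(q).$$
Monotonicity gives $(1-s)y(s)\le\omega$ for $s\ge q$.

Conditionally on the path up to $q$, let $\Pi$ subtract from a random variable its best affine approximation in $\Delta B=B_1-B_q$. Let $\|\cdot\|$ denote the root mean square. We evaluate $\|\Pi k(h_1)\|$ in two ways.

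#### Evaluation from marginality

Put $K_s=-f''(s,h_s)$ and $K_s'=-f'''(s,h_s)$. Itô's formula and Eq. 9 give
$$df'(s,h_s)=-K\,dB,\qquad dK=yK^2ds+K'dB,\qquad dK'=3yKK'ds+\text{martingale}.$$
Differentiating Eq. 11 gives Eq. 36 of ref. [5]:
$$J(s):=\mathbb EK_s'^2=2y(s)D(s),\qquad D(s)=\mathbb E\big[K_s^2(1/\lambda(s)-K_s)\big].$$
Since $K$ is bounded, $J\le Cy$. Itô's formula then gives $D(s)=D+O(\omega)$ on $[q,1]$. We have $D>0$ because $k<1/\chi$, while $\varrho\,\mathbb Ek^2=\chi^{-2}$.

Let $Y=\int_q^1K'dB$. The coefficient of $\Delta B$ in its best affine approximation is $K_q'+j$, where $j$ is the conditional mean of $3\delta^{-1}\int_q^1(1-s)yKK'ds$. Thus
$$\|j\|\le C\delta^{-1}\omega\int_q^1\sqrt y\le C\omega^{3/2}\delta^{-1/2}.$$
Using also $\delta J(q)\le C\omega$, we obtain
$$\|\Pi Y\|^2=\int_q^1J-\delta\|K_q'+j\|^2=2D\,I+O(\omega^2).$$

Now $k(h_1)=K_q+Y+\int_q^1yK^2ds$. Since $\|K_s-K_q\|\le C\omega^{1/2}$, the projection of the last term has norm $O(\omega^{3/2})$. As $\|Y\|\le C\omega^{1/2}$, it follows that
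$$\|\Pi k(h_1)\|^2=2D\,I+O(\omega^2).\tag{S4}$$

#### Evaluation from the contact singularity

Write $h_1=m+\Delta B+\varepsilon$, where
$$m=h_q+\omega f'(q,h_q),\qquad\varepsilon=\int_q^1y(s)\,[f'(s,h_s)-f'(q,h_q)]\,ds.$$
The martingale $f'$ has a bounded diffusion coefficient. All conditional moments of $\varepsilon/(\omega\sqrt\delta)$ are therefore bounded.

The Feynman–Kac formula expresses the density of $h_q$ as an average of the density at a fixed earlier overlap, weighted by $\exp\int yK$. Because $K$ is bounded and $y$ is integrable, this density is bounded, positive and continuous up to $q=1$. The map $h_q\mapsto m$ has derivative $1+O(\omega)$ and tends locally to the identity. Hence the density of $m$ is bounded, and tends to $P_0$ near $m=0$.

Let $Q(m)$ be the conditional root mean square of $\Pi k(h_1)$, and let $\ell$ be large. For $|m|\le\ell\sqrt\delta$, Eq. 5 gives
$$Q(m)=\delta^{\beta/2}\big[\,|a|\,Q_\beta(m/\sqrt\delta)+o(1)\big]+O(\omega\sqrt\delta).$$
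Here $Q_\beta(w)$ is the root mean square of $(w+Z)_-^\beta$ after its affine part in the standard Gaussian $Z$ is removed.

For $\ell\sqrt\delta<|m|\le1/2$, expand $k$ to first order at $m$. By Eq. 5, the remainder is at most $C|m|^{\beta-2}(h_1-m)^2$. Hence
$$Q(m)\le C\delta|m|^{\beta-2}+C\omega\sqrt\delta\,(1+|m|^{\beta-1}).$$
For $|m|>1/2$, the same expansion gives $Q(m)\le C(\delta+\omega\sqrt\delta)$.

Average $Q^2$ over $m$. The terms containing $\omega$ contribute $O(\omega^2\sqrt\delta)$. The other terms outside $|m|\le\ell\sqrt\delta$ contribute $O(\ell^{2\beta-3}\delta^{\beta+1/2}+\delta^2)$. Since $\beta<3/2$, letting $\delta\to0$ and then $\ell\to\infty$ gives
$$\|\Pi k(h_1)\|^2=[P_0a^2c_\beta+o(1)]\,\delta^{\beta+1/2}+O(\omega^2),\qquad c_\beta=\int Q_\beta(w)^2dw.\tag{S5}$$

The Fourier transform of $h_-^\beta$ has modulus $\Gamma(1+\beta)|\nu|^{-1-\beta}$. The Hermite expansion, Plancherel's identity and one integration by parts yield
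$$c_\beta=\frac{\Gamma(1+\beta)^2}{\pi}\int_0^\infty\frac{1-(1+\nu^2)e^{-\nu^2}}{\nu^{2+2\beta}}\,d\nu=\frac{\Gamma(1+\beta)^2\,\Gamma(\frac32-\beta)}{\pi(1+2\beta)}.$$

#### Removing the error term

Equations S4 and S5 give $I\le C(\delta^{\beta+1/2}+\omega^2)$. We also have $\frac{d}{d\delta}(\omega/\delta)=-I/\delta^2$. Since $\omega\to0$, for any $\epsilon>0$ and all small $\delta$,
$$-\frac{d}{d\delta}\frac\omega\delta\le C\delta^{\beta-3/2}+\frac\epsilon\delta\,\frac\omega\delta.$$
Choose $2\epsilon<3/2-\beta$ with $\epsilon\neq1/2-\beta$. Multiplying by $\delta^\epsilon$ and integrating gives
$$\omega\le C(\delta^{1-\epsilon}+\delta^{\beta+1/2}).$$
Hence $\omega^2=o(\delta^{\beta+1/2})$, and Eqs. S4 and S5 prove Eq. 6.

#### The jump density

Equation 3 can be written as
$$R_{\rm st}(\Delta)=\frac{\Delta}{\sqrt{4\pi}}\int\delta^{-3/2}e^{-\Delta^2/4\delta}\,dI(\delta).$$
Let $I_0$ be the constant in Eq. 6. For $\beta<1$, integrate by parts and rescale $\delta$ by $\Delta^2$. Dominated convergence gives
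$$\Delta^{1-2\beta}R_{\rm st}(\Delta)\to\frac{I_0(\beta+\frac12)}{\sqrt{4\pi}}\,4^{1-\beta}\,\Gamma(1-\beta).$$
The duplication formula for $\Gamma$ turns this into Eq. 7.

For $\beta=1$, the range $\Delta^2\ll\delta\ll1$ contributes $3I_0\ln(1/\Delta)$ to the integral, and the rest is of lower order. For $\beta>1$, the integral $\int\delta^{-3/2}dI$ is finite and positive, so $R_{\rm st}(\Delta)/\Delta$ has a positive limit. ∎
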